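\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\m}{\mathfrak m}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title[Non-stable $K_1$-functors of local rings of curves]
{A short proof of injectivity for non-stable $K_1$-functors of local rings of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group over a field $k$, with a strictly proper parabolic subgroup $P$.
Gille and Stavrova proved that the non-stable $K_1$-group $G(D)/E_P(D)$ of a local ring $D$ of a smooth
$k$-curve embeds into that of its fraction field. We give a short proof. One approximation argument
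reduces the theorem to a special case of the Margaux--Soul\'e theorem on $G(k[x])$, and we derive that case
directly from the Bruhat decomposition of $G(k)$. The proof also covers every discrete valuation ring
containing $k$ whose residue field is finitely generated and separable over $k$.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ and $P^-$ be opposite parabolic subgroups of a reductive group scheme $G$ over a commutative ring $R$,
and let $U_P$, $U_{P^-}$ be their unipotent radicals. For a commutative $R$-algebra $A$, the elementary subgroup
and the non-stable $K_1$-functor are given by
$$
E_P(A)=\langle U_P(A),\,U_{P^-}(A)\rangle,\qquad K_1^{G,P}(A)=G(A)/E_P(A);
$$
see~\cite{PS,St1}. One calls $P$ strictly proper if it contains no non-trivial semisimple normal subgroup of $G$.

Suppose that $R$ is regular local with fraction field $K$. A $K_1$-analogue of the Serre--Grothendieck conjecture asks
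whether $K_1^{G,P}(R)\to K_1^{G,P}(K)$ is injective, that is, whether $G(R)\cap E_P(K)=E_P(R)$.
Stavrova~\cite{St2} proved this when $R$ contains a field and $G$ has isotropic rank at least $2$.
Gille and Stavrova~\cite[Th.~1.1]{GSt2} then obtained case (a) of the next theorem, in which rank $1$ is allowed.
The aim of this note is to simplify its proof.

\begin{thm}\label{thm:main}
Let $P$ be a strictly proper parabolic subgroup of a reductive group $G$, both defined over a field $k$.
Let $D\supseteq k$ be a discrete valuation ring with fraction field $K$. Suppose that either
\begin{itemize}
\item[(a)] $D$ is the local ring of a smooth $k$-curve at a closed point, or
\item[(b)] the residue field of $D$ is finite and separable over $k$.
\end{itemize}
Then the map $K_1^{G,P}(D)\to K_1^{G,P}(K)$ is injective.
\end{thm}

Case (b) gives~\cite[Cor.~1.2]{GSt2} without the assumption that $D$ is essentially of finite type over $k$.

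\begin{cor}\label{cor:sep}
The conclusion of Theorem~\ref{thm:main} holds for every discrete valuation ring $D\supseteq k$ whose residue
field is a finitely generated separable extension of $k$.
\end{cor}

The proof in~\cite{GSt2} first passes to a simply connected group, using an injectivity theorem for flat
cohomology~\cite{CTS}. It then factorizes elementary groups twice: once to go from $D$ to a local ring of the affine line,
and once more to reach $k[x]$, where the theorem of Soul\'e and Margaux~\cite{So,M} applies. The second
factorization needs a theorem on torsors over the affine line~\cite[Prop.~2.2]{CTO}. The invariance of the
Whitehead group under $k\subset k(x)$~\cite[Th.~5.8]{Gi} is also invoked.

From~\cite{GSt2} we keep the plan of reducing to $k[x]$ and evaluating at a rational point, as well as the use of the
decomposition $G(K)=E_P(D)P(K)$. Our main observation is that this decomposition, over $D$ alone, gives
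$$
E_P(K)=E_P(D)\cdot E_P(A)\quad\text{for \emph{every} dense $k$-subalgebra $A$ of $K$.}
$$
Taking $A=k[x]_f$, we reach $k[x]$ in one step, for all reductive groups at once. The three theorems
from~\cite{CTS,CTO,Gi} are then not needed.

A reader who quotes the Margaux--Soul\'e theorem, as~\cite{GSt2} does, has a complete proof by the end
of~\S\ref{sec:main}. That theorem rests on Bruhat--Tits buildings, so in~\S\ref{sec:poly} we prove the case we need
by comparing degrees of matrix entries. Thus Theorem~\ref{thm:main} depends only on the basic
theory of parabolic subgroups.

For completeness, we also recover the surjectivity statement~\cite[Th.~1.4]{GSt2}. Here we follow~\cite{GSt2} and
rely on the henselian case from~\cite{GSt1}, which plays no role in Theorem~\ref{thm:main}.

\begin{thm}\label{thm:surj}
If $G$ is a simply connected semisimple group scheme over a discrete valuation ring $D$ with fraction field $K$, and $P$ is
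a strictly proper parabolic subgroup of $G$, then $K_1^{G,P}(D)$ maps onto $K_1^{G,P}(K)$.
\end{thm}

In particular, the maps of Theorem~\ref{thm:main} and Corollary~\ref{cor:sep} are bijective when $G$ is simply connected
and semisimple.

\section{Preliminary lemmas}

We use two standard facts about a parabolic subgroup $Q$ of a reductive group scheme $G$ over a local ring $R$.
\begin{itemize}
\item[(P1)] $U_Q$ is closed in $G$ and is isomorphic, as an $R$-scheme, to an affine
space~\cite[Exp.~XXVI, Prop.~2.1 and Cor.~2.5]{SGA3}.
\item[(P2)] $G/Q$ is projective over $R$, and $E_Q(R)$ acts transitively on
$(G/Q)(R)$~\cite[Exp.~XXVI, Prop.~1.2 and Cor.~5.2]{SGA3}.
\end{itemize}
The fraction field of a discrete valuation ring always carries the valuation topology.

The first lemma replaces the statements~\cite[2.1--2.5]{GSt2}. Factorizations of this kind go back to Suslin~\cite{Su}.

\begin{lem}\label{lem:dense}
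Let $D$ be a discrete valuation ring and $A$ a dense subring of its fraction field $K$. Let $G$ be a reductive
group scheme with a parabolic subgroup $P$, both defined over a local ring contained in $A\cap D$. Then
$E_P(K)=E_P(D)\cdot E_P(A)$.
\end{lem}
\begin{proof}
It suffices to show that $hu\in E_P(D)E_P(A)$ whenever $h\in E_P(A)$ and $u\in U_Q(K)$, where $Q$ is $P$ or $P^-$.
The subgroup $G(D)$ is open in $G(K)$, and $U_Q(A)$ is dense in $U_Q(K)$ by (P1). So we can choose $v\in U_Q(A)$
close enough to $u$ that
$$
w=h\,uv^{-1}h^{-1}\in G(D).
$$
The valuative criterion gives $(G/Q)(K)=(G/Q)(D)$, so by (P2) we have $h=eq$ with $e\in E_P(D)$ and $q\in Q(K)$. Then
$$
e^{-1}we=q\,uv^{-1}q^{-1}\in G(D)\cap U_Q(K)=U_Q(D).
$$
Hence $w\in E_P(D)$, and $hu=w\cdot hv\in E_P(D)E_P(A)$.
\end{proof}

The next lemma is an elementary form of Ojanguren's lemma~\cite[Lemme~1.2]{CTO} in dimension one.

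\begin{lem}\label{lem:coord}
Let $k\subseteq D\subseteq K$ be as in Theorem~\ref{thm:main}. There exist $x\in D$, transcendental over $k$,
and an irreducible $f\in k[x]$ such that $A=k[x]_f$ is dense in $K$ and $A\cap D=k[x]$.
\end{lem}
\begin{proof}
Let $\m=\pi D$ be the maximal ideal. We first find $x$ with $D=k[x]+\m^2$.

In case (b), let $x$ lift a primitive element of $D/\m$, with minimal polynomial $p$. As $p'(x)$ is a unit,
after replacing $x$ by $x+\pi$ if necessary, $p(x)$ is a uniformizer. Then $D=k[x]+p(x)D=k[x]+\m^2$.

In case (a) we may assume that $k$ is infinite, since otherwise (b) holds. Put $B=D/\m^2$ and $d=\dim_kB$.
Then $B\otimes_k\bar k$ is the ring of a finite subscheme of a smooth $\bar k$-curve. So it is isomorphic to a
product $\prod_i\bar k[t]/(t-a_i)^{n_i}$, where we may take the $a_i$ distinct, and it is therefore generated by one element.
Thus $1\wedge b\wedge\dots\wedge b^{d-1}$ is a non-zero polynomial in the coordinates of $b$. As $k$ is infinite,
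it is non-zero at some $b\in B$. We let $x$ be a lift of $b$.

Now $k[x]$ contains a uniformizer of $D$. So it is not a field, $x$ is transcendental, and the prime ideal $\m\cap k[x]$ is
generated by an irreducible $f$, which is itself a uniformizer. From $D=k[x]+fD$ we get $D=k[x]+f^nD$ for all $n$, so
$A$ is dense in $K=D_f$. Polynomials prime to $f$ are units of $D$, whence $A\cap D=k[x]$.
\end{proof}

\begin{lem}\label{lem:poly}
For $k$, $G$, $P$ as in Theorem~\ref{thm:main}, one has
$$
G(k[x])\cap E_P(k(x))\subseteq G(k)\cdot E_P(k[x]).
$$
\end{lem}

This is a special case of the Margaux--Soul\'e equality $G(k[x])=G(k)E_P(k[x])$, stated for such reductive groups
in~\cite[Th.~3.1]{St1}. We give an independent proof in~\S\ref{sec:poly}.

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g\in G(D)\cap E_P(K)$, and take $A=k[x]_f$ from Lemma~\ref{lem:coord}. By Lemma~\ref{lem:dense}, $g=eh$ with
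$e\in E_P(D)$ and $h\in E_P(A)$. Then $h\in G(A)\cap G(D)=G(k[x])$, so Lemma~\ref{lem:poly} gives $h=ch'$ with
$c\in G(k)$ and $h'\in E_P(k[x])$. In particular, $c\in E_P(A)$.

The irreducible polynomial $f$ cannot vanish at both $0$ and $1$, so there is a $k$-algebra homomorphism $A\to k$.
It fixes $c$ and sends $E_P(A)$ to $E_P(k)$. Hence $c\in E_P(k)$, and $g=ech'\in E_P(D)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Lift a separating transcendence basis of the residue field to $t_1,\dots,t_n\in D$. Every non-zero polynomial in the $t_i$
over $k$ is a unit of $D$. So $D$ contains the field $l=k(t_1,\dots,t_n)$, and its residue field is finite and separable
over $l$. Apply Theorem~\ref{thm:main}(b) to $G_l$ and its strictly proper parabolic subgroup $P_l$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Let $\hat D\subset\hat K$ be the completions. The henselian case~\cite[Prop.~8.10]{GSt1} says that
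$G(\hat K)=G(\hat D)E_P(\hat K)$. By Lemma~\ref{lem:dense} for $\hat D$ and $A=K$, this equals $G(\hat D)E_P(K)$.
Intersecting with $G(K)$ and using $\hat D\cap K=D$, we get $G(K)=G(D)E_P(K)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:poly}}\label{sec:poly}

The argument is modelled on the reduction theory of~\cite{So,M}. The groups $G_y$ below are matrix versions of the
stabilizers of points of an apartment at infinity, and describing these by fractional powers of $x$ is a familiar device.
The inclusion~\eqref{eq:birk} is part of the known Birkhoff decomposition; see, e.g.,~\cite[Th.~6.1.1]{BCS}.
None of these results is assumed.

\subsection*{Facts about $G$}
Let $S$ be a maximal split $k$-torus of $G$, with centralizer $Z$ and normalizer $N$. Embed $G$ as a closed subgroup
of some $\SL_r$ so that $S$ is diagonal. Let $Y\subseteq\ZZ^r$ be the cocharacter lattice of $S$ and $V\subseteq\RR^r$ its
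real span. Then $Y=V\cap\ZZ^r$, and $\sum_iy_i=0$ for $y\in V$.

We recall the following from Borel--Tits theory~\cite[\S21, especially 21.9 and 21.15, and 14.21]{Bo}.
The minimal parabolic $k$-subgroups containing $S$ correspond to the open Weyl chambers $C\subseteq V$. The
closures $\overline C$ cover $V$, and $N(k)$ permutes the chambers transitively. The unipotent radical $U_C$ attached to $C$
is contracted to $1$ by every cocharacter in $C$. In matrix terms, if $u$ is a point of $U_C$ over an extension field of $k$ and
$(u-1)_{ij}\ne0$, then
\begin{equation}\label{eq:U}
y_i>y_j\ \text{ for } y\in C\cap Y,\qquad\text{and hence}\qquad y_i\ge y_j\ \text{ for } y\in\overline C.
\end{equation}
Given two chambers $C$ and $C'$, every $c\in G(k)$ has a Bruhat decomposition
\begin{equation}\label{eq:bruhat}
c=unv,\qquad n\in N(k),\quad u\in U_C(k)\cap nU_{-C'}(k)n^{-1},\quad v\in U_{C'}(k).
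\end{equation}
(The usual statement has $C=C'$; multiply it on the left by an element of $N(k)$ taking $C'$ to $C$.)
Finally, the product map
\begin{equation}\label{eq:cell}
nU_{-C'}n^{-1}\times nZ\times U_{C'}\longrightarrow G
\end{equation}
is an open immersion of $k$-varieties, onto a translate of the big cell.

Put $F=k(x)$ and $\Gamma=G(k)E_P(k[x])$. For any $k$-algebra $A$, the group $E_P(A)$ does not change when $P$ is replaced by
another strictly proper parabolic $k$-subgroup, for instance by any minimal one~\cite[Th.~2.1(i)]{St1}. Therefore
$E_P(F)$ is generated by the groups $U_C(F)$. For the same reason $G(k)$ normalizes $E_P(k[x])$, and $\Gamma$ is a group
containing every $U_C(k[x])$.

\subsection*{The groups $G_y$}
Let $\Omega\supseteq F$ be the fraction field of the ring of finite sums $\sum a_sx^s$ with $a_s\in k$ and $s\in\RR$.
The degree extends to $\Omega$, with $\deg0=-\infty$, and the elements of degree $\le0$ form a valuation ring $O$ with
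residue field $k$. For $y\in V$, set $x^y=\diag(x^{y_1},\dots,x^{y_r})\in S(\Omega)$ and
$$
G_y=G(F)\cap x^yG(O)x^{-y}=\{g\in G(F):\ \deg g_{ij}\le y_i-y_j\text{ for all }i,j\}.
$$
Write $x^Y=\{x^\mu:\mu\in Y\}\subseteq S(F)$. For $\mu\in Y$ we have $x^\mu G_y=G_{y+\mu}x^\mu$.

Say that $z\in V$ is \emph{near} $y$ if, for all $i,j$ and all $d\in\ZZ$,
$$
d<y_i-y_j\ \Rightarrow\ d<z_i-z_j\qquad\text{and}\qquad d>y_i-y_j\ \Rightarrow\ d>z_i-z_j.
$$
The points near $y$ form a neighbourhood of $y$ in $V$.

\begin{lem}\label{lem:near}
If $z$ is near $y$, then $G_z\subseteq G_y\subseteq\Gamma\,x^YG_z$.
\end{lem}
\begin{proof}
The first inclusion holds because non-zero elements of $F$ have integer degree.

For $a\in G(k)$, put $\tilde a=x^yax^{-y}$; its entries are $a_{ij}x^{y_i-y_j}$.
Let $g\in G_y$, and let $c\in G(k)$ be the residue of $x^{-y}gx^y\in G(O)$. If $c_{ij}\ne0$, then
$y_i-y_j=\deg g_{ij}$ is an integer. Hence $\tilde c\in G(F)$. The matrix $x^{-y}(\tilde c^{-1}g)x^y$ has residue $1$, so
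$\deg(\tilde c^{-1}g-1)_{ij}<y_i-y_j$ for all $i,j$. Since $z$ is near $y$, it follows that $\tilde c^{-1}g\in G_z$.
It remains to show that $\tilde c\in\Gamma x^YG_z$.

Choose chambers with $y\in\overline C$ and $z-y\in\overline{C'}$, and write $c=unv$ as in~\eqref{eq:bruhat}.
Since $n$ normalizes $S$, we have $\tilde n=nx^\mu$ for some $\mu\in V$. The triple $(\tilde u,\tilde n,\tilde v)$ is an
$\Omega$-point of the source of the open immersion~\eqref{eq:cell}, and its image $\tilde c$ is $F$-rational.
Hence $\tilde u,\tilde n,\tilde v$ all lie in $G(F)$. We look at them in turn.
\begin{itemize}
\item The non-zero entries of $\tilde u$ are monomials lying in $F$, and their exponents are non-negative by~\eqref{eq:U}.
So $\tilde u\in U_C(k[x])\subseteq\Gamma$.
\item As $x^\mu\in G(F)$, we have $\mu\in V\cap\ZZ^r=Y$. So $\tilde n\in G(k)x^Y$.
\item If $v_{ij}\ne0$, then~\eqref{eq:U} applied to $z-y$ gives $y_i-y_j\le z_i-z_j$. So $\tilde v\in G_z$.
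\end{itemize}
Thus $\tilde c=\tilde u\tilde n\tilde v\in\Gamma x^YG_z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Put $X_y=\Gamma x^YG_y$, and let $z$ be near $y$. For $\mu\in Y$ the point $z+\mu$ is near $y+\mu$, so
Lemma~\ref{lem:near} gives
$$
x^\mu G_y=G_{y+\mu}x^\mu\subseteq\Gamma x^YG_{z+\mu}x^\mu=X_z.
$$
Together with $G_z\subseteq G_y$, this shows that $X_y=X_z$. As $V$ is connected, $X_y=X_0$ for all $y$. In particular,
$X_0$ contains $1$ and is stable under right multiplication by every $G_y$. By~\eqref{eq:U}, any given element of $U_C(F)$
lies in $G_y$ when $y$ is a large multiple of a point of $C\cap Y$. Consequently
\begin{equation}\label{eq:birk}
E_P(F)\subseteq X_0=\Gamma\,x^YG_0.
\end{equation}

Now let $h\in G(k[x])\cap E_P(F)$. By~\eqref{eq:birk} there are $\gamma\in\Gamma$ and $\mu\in Y$ with
$\gamma^{-1}h\in x^\mu G_0$. The $i$-th row of $\gamma^{-1}h$ is non-zero and consists of polynomials of degree at most $\mu_i$.
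So $\mu_i\ge0$ for all $i$, and $\sum_i\mu_i=0$ forces $\mu=0$. Hence $\gamma^{-1}h$ has constant entries, and $h\in\Gamma$.
\end{proof}

\end{document}
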